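# Unbounded stable varieties in characteristic 2

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

**0.1** A *stable variety* over an algebraically closed field $k$ is a connected projective $k$-scheme $X$ of pure dimension $n$, with semi-log canonical singularities and ample canonical class. We use the definitions of [Kollár 2, 1.41, 5.1, 5.10], so this means the following.

- $X$ is reduced and $S_2$, and each point of codimension 1 is regular or a node. A *node* is a local ring $S/(f)$, where $(S,\mathfrak m)$ is regular of dimension 2, $f\in\mathfrak m^2$, and $f$ is not a square in $\mathfrak m^2/\mathfrak m^3$.
- $K_X$ is $\mathbb Q$-Cartier and ample.
- The normalisation $Y$, together with its conductor divisor $C$, is a log canonical pair.

The *volume* of $X$ is $K_X^n$.

Stable varieties are used to compactify the moduli of varieties of general type. For the moduli space to be of finite type, those of given dimension and volume must be bounded. Hacon and Kovács conjecture this over every algebraically closed field, and more generally for pairs with coefficients in a DCC set [Hacon–Kovács, Introduction]. Without boundary, the statement is as follows.

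**Boundedness conjecture.** *Given $k$, $n$ and $v$, there is an integer $r>0$ such that $rK_X$ is very ample for every stable $n$-fold $X$ over $k$ of volume $v$.*

This holds for surfaces in every characteristic [Alexeev], [Hacon–Kovács], and in every dimension in characteristic 0 [HMX]. We prove that **it is false in characteristic 2, in every dimension $n\ge3$**. Properness of the moduli of stable 3-fold pairs is known to fail in positive characteristic [Kollár 3], but we know of no earlier counterexample to boundedness.

**0.2** All our examples are irreducible, and in each unbounded sequence the pair $C\subset Y$ is fixed. The variety $X$ is obtained by glueing $Y$ along a purely inseparable double cover $C\to D$.

Every smooth pair of dimension $\ge3$ with $C$ irreducible and $K_Y+C$ ample gives such a sequence (Theorem 1.3). For example, there are Cohen–Macaulay stable 3-folds with normalisation $\mathbb P^3$ and
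$$K_X^3=1,\qquad \chi(\mathcal O_X)=6+\tfrac52e(e+1)\qquad\text{for every }e\ge1 .$$
The usual extra hypotheses on the singularities do not restore boundedness. We can make $K_X$ Cartier for every $n\ge3$, and $X$ a local complete intersection for every $n\ge4$.

**0.3** The glueing is specified by a rational vector field $\delta$ on $C$ with $\delta^2=0$. Theorem 2.3 describes $\omega_X$ as the sheaf of forms on $Y$ with a simple pole along $C$ whose residue has zero Lie derivative along $\delta$. It rests on the description of $\omega_X$ by Rosenlicht differentials in [Reid, Theorem 2.6]. It shows that $2K_X$ is Cartier, with pullback $2(K_Y+C)$, for every $\delta$.

Thus the volume does not depend on $\delta$. On the other hand, a pluricanonical embedding has to contain enough functions on $D$ to recover $\delta$. If $C$ is a curve, there is only one possible glueing. If $\dim C\ge2$, then $\delta$ can have arbitrarily large degree, and this degree first appears in the third coefficient of the Hilbert polynomial. For a fixed smooth pair, bounding it is necessary and sufficient for boundedness (Theorem 3.4).

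**0.4** Inseparable nodes themselves are known. They occur in [Reid, Theorem 3.7], and [Posva] classifies them by subfields of index 2 in the function field of the conductor. Proposition 2.2 is a special case of Posva's construction.

Glueing by a derivation is used in [Reid, 3.9 and 4.11] to obtain nonnormal del Pezzo surfaces with unbounded $\chi(\mathcal O_X)$. Their conductor is nonreduced, so they are not semi-log canonical. The unbounded regular del Pezzo surfaces of [Tanaka] need a ground field of infinite degree of imperfection, whereas our ground field is algebraically closed. The device of moving a line inside a fixed plane of commuting vector fields, used in 3.1 and 4.4, is that of [Moret-Bailly].

**0.5** Inseparable nodes exist only in characteristic 2. Our examples therefore do not decide the conjecture in odd characteristic, or for varieties with only separable nodes, and we do not claim that they are smoothable. The following case also remains open here.

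**0.6 Question.** *Are Gorenstein stable 3-folds of given volume bounded in characteristic 2?*

### Contents

§1. The normalised pairs $C\subset Y$

§2. Inseparable glueing and the dualising sheaf

§3. What the volume does not control

§4. The glueing maps and proof of Theorem 1.3

References

## §1. The normalised pairs $C\subset Y$

From now on, $k$ is any algebraically closed field of characteristic 2.

Let $\Gamma$ be the smooth projective curve $y^2+y=x^5$. It has genus 2 and a single point $\infty$ at infinity, where $x$ has a double pole. The divisor of $dx$ is $2\infty$. Put $W=\Gamma^{n-1}$, and write $x_i$ for the function $x$ on the $i$th factor. For $n\ge4$, let $\rho\colon V\to W$ be the normalisation of $W$ in the field
$$k(W)\bigl(\sqrt{x_1+x_2},\ \sqrt{x_2+x_3}\bigr).$$
This extension has degree 4, because $dx_1+dx_2$ and $dx_2+dx_3$ are independent. Finally, let $E$ be an elliptic curve with origin $0$.

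**1.1 Proposition.** *In each case of the following table, $Y$ is a normal projective Gorenstein $n$-fold, $C$ is a normal irreducible Cartier divisor, $(Y,C)$ is log canonical, and $L=\omega_Y(C)$ is ample.*

| Case | Dimension | $Y$ | $C$ | $L^n$ |
|---|---|---|---|---|
| (a) | $n\ge3$ | $\mathbb P^n$ | smooth hypersurface of degree $n+2$ | $1$ |
| (b) | $n\ge3$ | $W\times E$ | $W\times0$ | $2^{n-1}\,n!$ |
| (c) | $n\ge4$ | $V\times E$ | $V\times0$ | $2^{n+1}\,n!$ |

**1.2 Proof.** In (a) and (b), both $Y$ and $C$ are smooth and the claims are immediate. We treat (c).

*Local equations.* Near any $Q\in\Gamma$, the function $x$ differs by a square in $k(\Gamma)$ from a regular function $f$ with the following property: étale locally $f=s^3$, where $s-s(Q)$ is a local parameter.

If $Q\ne\infty$, add a constant to $x$ to make it a unit at $Q$. If $Q=\infty$, let $\tau$ be a local parameter and write $x=\alpha^2+\beta^2\tau$. Since $dx=\beta^2d\tau$ has a double zero, $f=\beta^2\tau$ is $\tau^3$ times a unit. In both cases, units have cube roots étale locally.

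Choose such functions $f_i$ on the first three factors of $W$, and consider the finite flat cover
$$z_1^2=f_1+f_2,\qquad z_2^2=f_2+f_3. \tag{1}$$
Étale locally, this is the complete intersection
$$z_1^2=s_1^3+s_2^3,\qquad z_2^2=s_2^3+s_3^3 \tag{2}$$
in affine space with coordinates $z_1,z_2,s_1,\dots,s_{n-1}$. It is singular only where two of $s_1,s_2,s_3$ vanish, which has codimension 2. Hence it is normal, and (1) gives local equations for $V$.

Changing the choice of the $f_i$ translates $z_1,z_2$ by regular functions on the base. Thus $V$ is cut out by two global functions in an $\mathcal O_W^{\oplus2}$-torsor over $W$. Adjunction gives $\omega_V\cong\rho^*\omega_W$. It follows that $L$ is ample, with $L^n=4\cdot2^{n-1}n!$.

*The pair is log canonical.* Let $v$ be a local parameter on $E$ at $0$, and put $h=s_2^3$. By (2), $Y$ is étale locally the cover of the affine space $\mathbb A^n$ with coordinates $h,z_1,z_2,s_4,\dots,s_{n-1},v$ obtained by taking cube roots of
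$$h_1=h+z_1^2,\qquad h_2=h,\qquad h_3=h+z_2^2 .$$
The divisor $K_Y+C$ is the pullback of $K_{\mathbb A^n}+\Delta$, where
$$\Delta=\tfrac23\sum_i\operatorname{div}h_i+\operatorname{div}v .$$
The cover is Galois of odd degree, so it is tame along every divisorial valuation. Log discrepancies are therefore multiplied by ramification indices, and it is enough to show that $(\mathbb A^n,\Delta)$ is log canonical.

Let $\nu$ be a divisorial valuation with centre on $\mathbb A^n$, and let $A(\nu)$ be its log discrepancy for the empty boundary. Choose indices so that $\nu(h_i)\le\nu(h_j)\le\nu(h_l)$, where $\{i,j,l\}=\{1,2,3\}$. Then
$$h_i+h_l=\zeta_i^2,\qquad h_j+h_l=\zeta_j^2,$$
where $\zeta_i,\zeta_j$ are two different members of $\{z_1,z_2,z_1+z_2\}$. So $h_l,\zeta_i,\zeta_j,s_4,\dots,s_{n-1},v$ is again a coordinate system. The union of its coordinate hyperplanes is log canonical, whence
$$A(\nu)\ \ge\ \nu(h_l)+\tfrac12\nu(h_i)+\tfrac12\nu(h_j)+\nu(v)\ \ge\ \tfrac23\bigl(\nu(h_1)+\nu(h_2)+\nu(h_3)\bigr)+\nu(v).$$
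The second inequality holds because $\nu(h_l)$ is the largest of the three values. Q.E.D.

**1.3 Main theorem.** *Let $C\subset Y$ be either the pair (c), or any smooth irreducible divisor in a smooth projective variety of dimension $n\ge3$ such that $L=\omega_Y(C)$ is ample.*

*For every $d\ge1$, there is an irreducible stable variety $X$ with normalisation $Y$, conductor $C$, volume $L^n$ and $2K_X$ Cartier, whose double locus $D$ satisfies*

$(*_d)$ *for $1\le m\le d$, the system $|mK_X|$ does not restrict to a birational map of $D$ onto its image.*

*In addition, we can arrange the following.*

(I) *In case (a) with $n=3$, $X$ is Cohen–Macaulay and $\chi(\mathcal O_X)=6+\frac52e(e+1)$, for any given $e>d$.*

(II) *In case (b), $K_X$ is Cartier.*

(III) *In case (c), $X$ is a local complete intersection and $\chi(\mathcal O_X)=(-1)^{n+1}(4N-2)$, for any sufficiently large $N$.*

Condition $(*_d)$ includes the possibility that every section vanishes on $D$. It implies that $mK_X$ is not very ample for any $m\le d$.

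Call a set of varieties *bounded* if its members all occur as fibres of one projective morphism of $k$-schemes of finite type. With Lemma 3.3, the theorem gives the following.

**1.4 Corollary.** *In characteristic 2, the boundedness conjecture is false for every $n\ge3$, already for $v=1$. Stable $n$-folds of volume 1 are not bounded, and so do not have a moduli stack of finite type.*

## §2. Inseparable glueing and the dualising sheaf

**2.1** In this section, $Y$ is a normal projective Gorenstein variety of dimension $n\ge2$, and $C\subset Y$ is a normal irreducible Cartier divisor. Write $L=\omega_Y(C)$ and $F=k(C)$, and let $\eta$ be the generic point of $C$. For a ring $A$, we write $A^2$ for its subring of squares.

Let $\delta\ne0$ be a $k$-derivation of $F$ with $\delta^2=0$, and put $F_0=\ker\delta$. If $\delta g\ne0$, then $w=g/\delta g$ satisfies $\delta w=1$. Every $h\in F$ can be written as
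$$h=(h+w\,\delta h)+w\,\delta h,\qquad\text{with } h+w\,\delta h\in F_0\ \text{ and }\ \delta h\in F_0 . \tag{3}$$
Hence $F=F_0\oplus F_0w$, and $F^2\subset F_0$. Conversely, every subfield of index 2 containing $F^2$ arises in this way, by setting $\delta(h_0+h_1w)=h_1$.

Define sheaves of rings on the topological spaces of $C$ and $Y$ by
$$\mathcal O_D=\mathcal O_C\cap F_0,\qquad \mathcal O_X=\{g\in\mathcal O_Y : g|_C\in\mathcal O_D\}.$$
These are coherent algebras over $\mathcal O_C^2$ and $\mathcal O_Y^2$. They therefore define projective varieties $D\subset X$, with finite homeomorphisms $\varphi\colon C\to D$ and $\pi\colon Y\to X$. The variety $D$ is normal, with function field $F_0$. We call $X$ the *glueing of $Y$ by $\delta$*; it depends only on $F_0$.

We omit $\pi_*$ and $\varphi_*$ from the notation. The sheaf $M=\mathcal O_C/\mathcal O_D$ is torsion free of rank 1 on $D$, and there are exact sequences
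$$0\to\mathcal O_X\to\mathcal O_Y\to M\to0,\qquad 0\to I_C\to\mathcal O_X\to\mathcal O_D\to0. \tag{4}$$

**2.2 Proposition** (compare [Posva]). *The variety $X$ is $S_2$, with normalisation $Y$ and conductor $C$. Its only singular point of codimension 1 is $\eta$, which is a node.*

*Proof.* The map $\pi$ is finite, and is an isomorphism outside $D$. Since $M$ is a faithful $\mathcal O_D$-module, the conductor ideal is $I_C$.

Suppose that a rational function lies in $\mathcal O_{X,\xi}$ for every codimension 1 point $\xi$ of an open set. Then it is regular on $Y$ there, by normality. If the open set meets $C$, its restriction to $C$ lies in $F_0$. So it is a section of $\mathcal O_X$, which proves $S_2$.

Put $A=\mathcal O_{Y,\eta}$ and $R=\mathcal O_{X,\eta}$. Let $v$ be a parameter of the discrete valuation ring $A$, and lift $w$ to $A$. Then $A=R+Rw$, so the maximal ideal $vA$ of $R$ is generated by $v$ and $u=wv$. These satisfy
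$$u^2=tv^2,\qquad\text{where }t=w^2\in R .$$
Write $R=S/J$, with $S$ regular local of dimension 2. The ideal $J$ is a prime of height 1, hence principal. It lies in the square of the maximal ideal, since $R$ is not regular. It contains a lift of $u^2+tv^2$, which has order 2, so that lift generates $J$. Since $w\notin F_0$, the residue of $t$ is not a square in $F_0$. Thus $R$ is a node. Q.E.D.

Write $\omega_X^{[m]}$ for the reflexive hull of $\omega_X^{\otimes m}$, and $\operatorname{Res}\colon L\to\omega_C$ for the Poincaré residue. For a rational form $\theta$ of top degree on $C$, the Lie derivative along $\delta$ is $\mathcal L_\delta\theta=d(\iota_\delta\theta)$.

**2.3 Theorem.**

(i) $\omega_X=\{\sigma\in L : \mathcal L_\delta(\operatorname{Res}\sigma)=0\}$.

(ii) *The sheaf $\mathcal N=\omega_X^{[2]}$ is invertible. It is locally generated by the square of any local generator of $L$, so $\pi^*\mathcal N=L^2$.*

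(iii) *If $\omega_C$ has a generator $\theta$ near $P\in C$ with $\mathcal L_\delta\theta=0$, then $\omega_X$ is invertible near $P$.*

(iv) *Sections of $\omega_X^{[m]}$ are sections of $L^m$. If $s,s'$ are two of them and $s'|_C\neq0$, then $(s/s')|_C\in F_0$.*

*In particular, if $(Y,C)$ is log canonical and $L$ is ample, then $X$ is stable, of volume $L^n$.*

**2.4 Proof.** We use [Reid, Theorem 2.6]. It states that if $X$ is a reduced $S_2$ variety of pure dimension, with normalisation $Y$ and conductor subschemes $C\subset Y$ and $D\subset X$, then
$$\omega_X=\ker\Bigl\{\omega_Y(C)\xrightarrow{\ \operatorname{Res}\ }\omega_C\xrightarrow{\ \operatorname{Tr}\ }\omega_D\Bigr\}.$$
Since $\omega_D$ is torsion free, we only need to find the kernel of $\operatorname{Tr}$ at $\eta$.

Choose a 2-basis $y_2,\dots,y_{n-1}$ of $F_0$ over $F^2$. Then $w,y_2,\dots,y_{n-1}$ is a 2-basis of $F$, and $\delta=\partial/\partial w$. Put
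$$\theta_0=dw\wedge dy_2\wedge\dots\wedge dy_{n-1}.$$
For $h\in F$, we have $\mathcal L_\delta(h\theta_0)=(\delta h)\,\theta_0$.

The trace for $F/F^2$ is the Cartier operator [Brion–Kumar, §1.3]. Expand $h$ over $F^2$ in the square-free monomials of the 2-basis. Then the Cartier operator kills $h\theta_0$ exactly when the coefficient of $wy_2\cdots y_{n-1}$ is zero.

By duality for $F_0/F^2$ and transitivity of traces, $\operatorname{Tr}(h\theta_0)=0$ if and only if the Cartier operator kills $gh\theta_0$ for every $g\in F_0$. Write $h=h_0+h_1w$ with $h_0,h_1\in F_0$. The condition says that the coefficient of $y_2\cdots y_{n-1}$ in $gh_1$ vanishes for every $g\in F_0$. This holds if and only if $h_1=\delta h=0$, which proves (i).

Suppose that $\sigma$ is a local generator of $L$ whose residue $\theta$ has $\mathcal L_\delta\theta=0$. Then $\mathcal L_\delta(g\theta)=(\delta g)\theta$ for all $g\in F$. By (i), $g\sigma\in\omega_X$ if and only if $g\in\mathcal O_X$. Every local generator of $\omega_C$ lifts to one of $L$, so this proves (iii).

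The same argument applied to $\theta_0$ gives
$$\omega_{X,\eta}=\mathcal O_{X,\eta}\cdot\sigma_0$$
for a generator $\sigma_0$ of $L$ at $\eta$. This proves (iv), because a section of $\omega_X^{[m]}$ has the form $g\sigma_0^m$ at $\eta$, with $g\in\mathcal O_{X,\eta}$.

Finally, the squares of two local generators of $L$ differ by a unit of $\mathcal O_Y^2\subset\mathcal O_X$. These squares therefore generate an invertible $\mathcal O_X$-submodule of $L^2$. It agrees with $\omega_X^{[2]}$ outside $D$, and also at $\eta$, where both are generated by $\sigma_0^2$. Both sheaves are $S_2$, so they are equal. This proves (ii). The last assertion follows from (ii) and Proposition 2.2. Q.E.D.

## §3. What the volume does not control

Keep the notation of §2, and assume that $L$ is ample.

**3.1 Proposition.** *Let $\partial_1,\partial_2$ be commuting $k$-derivations of $F$, linearly independent over $F$, with $\partial_1^2=\partial_2^2=0$. Let $x\in F\setminus k$, and put*
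$$\delta_N=\partial_1+x^{2N}\partial_2 .$$
*Then $\delta_N^2=0$. For each $d$, the glueing of $Y$ by $\delta_N$ satisfies $(*_d)$ for all sufficiently large $N$.*

**3.2 Proof.** Every derivation kills the square $x^{2N}$. Hence
$$\delta_N^2=\partial_1^2+x^{2N}[\partial_1,\partial_2]+x^{4N}\partial_2^2=0 .$$

Fix a rational trivialisation of $L|_C$. The spaces $H^0(C,L^m)$ for $m\le d$ then lie in one finite dimensional $k$-subspace $U\subset F$. Let $U'\subset F$ be the finite dimensional $k$-subspace spanned by the products $s'\,\partial_is$, for $s,s'\in U$ and $i=1,2$.

Choose a discrete valuation $\nu$ of $F/k$ given by a prime divisor of $C$, with $\nu(x)>0$. It takes only finitely many values on $U'\setminus0$, since elements with different values are linearly independent. Take $N$ so large that $2N\nu(x)$ exceeds the difference of any two of these values. Then
$$u_1+x^{2N}u_2=0\ \text{ with } u_1,u_2\in U'\quad\Longrightarrow\quad u_1=u_2=0. \tag{5}$$

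Let $X$ be the glueing by $\delta_N$, and let $m\le d$. Let $s,s'$ be the restrictions to $C$ of two sections of $\omega_X^{[m]}$, with $s'\ne0$. By Theorem 2.3 (iv), $\delta_N(s/s')=0$. Apply (5) to
$$u_i=s'^2\,\partial_i(s/s')=s'\,\partial_is+s\,\partial_is'\in U'.$$
It shows that $s/s'$ lies in the field $F_1=\ker\partial_1\cap\ker\partial_2$.

Now $F_1$ is a proper subfield of $F_0=\ker\delta_N$. Indeed, the derivations of $F$ that kill $F_0$ form a 1-dimensional $F$-vector space, which cannot contain both $\partial_1$ and $\partial_2$. So either all sections of $\omega_X^{[m]}$ vanish on $D$, or their ratios generate a proper subfield of $k(D)=F_0$. Q.E.D.

**3.3 Lemma.** *In a bounded set of stable varieties with $2K_X$ Cartier, only finitely many Hilbert polynomials $\chi(X,\omega_X^{[2j]})$ occur, and a fixed multiple of $K_X$ is very ample on every member.*

*Proof.* Let $\mathcal X\subset\mathbb P^a\times T$ be a family containing the set. By Noetherian induction, we may assume that $T$ is integral and that the points in question are dense, and we may shrink $T$ freely.

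Form the relative dualising sheaf as an $\mathcal Ext$ sheaf on $\mathbb P^a\times T$, and then take the double dual of its square. By generic flatness, after shrinking $T$, the family and this sheaf are flat over $T$, and the construction commutes with restriction to fibres. The sheaf is invertible and ample on some fibre. After shrinking again, it is invertible and relatively ample, and both assertions follow. Q.E.D.

The next result identifies the numerical invariant that has to be added to the volume. Suppose that $Y$ and $C$ are smooth and $n\ge3$. Let $\mathcal T\subset T_C$ be the saturated subsheaf spanned by $\delta$. It is reflexive of rank 1, hence invertible. Set
$$\deg\delta=-c_1(\mathcal T)\cdot(L|_C)^{n-2}.$$

**3.4 Theorem.** *There is a polynomial $P$, depending only on $C\subset Y$, such that every glueing $X$ satisfies*
$$\chi(X,\mathcal N^j)=P(j)-\frac{2^{\,n-4}\deg\delta}{(n-2)!}\,j^{n-2}+O(j^{n-3}). \tag{6}$$
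*For a set of glueings of the fixed pair $C\subset Y$, the following are equivalent:*

(i) *the set is bounded;*

(ii) *it has only finitely many Hilbert polynomials $\chi(X,\mathcal N^j)$;*

(iii) *$\deg\delta$ is bounded above.*

**3.5 Proof.** Outside a set of codimension $\ge2$ in $C$, the sheaf $\mathcal T$ is a subbundle of $T_C$. There it has a local generator $\delta'$ with $\delta'w=1$ for some regular function $w$. The derivation $\delta'^2$ kills both $F_0$ and $w$, so it is zero, and (3) gives $\mathcal O_C=\mathcal O_D\oplus\mathcal O_Dw$.

On this open set, differentiation along $\mathcal T$ gives $\varphi^*M\cong\mathcal T^{-1}$. Duality for a flat double cover gives $\omega_C\cong\varphi^*(\omega_D\otimes M^{-1})$. Hence
$$\varphi^*\bigl(c_1(M)-\tfrac12K_D\bigr)=-\tfrac12\bigl(c_1(\mathcal T)+K_C\bigr).$$

By (4),
$$\chi(X,\mathcal N^j)=\chi(Y,L^{2j})-\chi(D,M\otimes\mathcal N^j).$$
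Asymptotic Riemann–Roch on the normal variety $D$ says that
$$\chi(D,M\otimes\mathcal N^j)=\frac{\mathcal N^{n-1}}{(n-1)!}\,j^{n-1}+\frac{\bigl(c_1(M)-\frac12K_D\bigr)\cdot\mathcal N^{n-2}}{(n-2)!}\,j^{n-2}+O(j^{n-3}).$$
Since $\varphi$ has degree 2 and $\varphi^*\mathcal N=L^2|_C$, this gives (6).

Now (i) implies (ii) by Lemma 3.3, and (ii) implies (iii) by (6).

Assume (iii). Let $\mathcal Q$ be the image of $\Omega_C\to\mathcal T^{-1}$. It is a torsion free quotient of $\Omega_C$ of rank 1 and degree $\deg\delta$. Grothendieck's lemma [Huybrechts–Lehn, Lemma 1.7.9] says that the torsion free quotients of a fixed sheaf with slope bounded above form a bounded family. So the quotients $\mathcal Q$ are parametrised by points of a scheme $T$ of finite type.

The ring $\mathcal O_X$ is the kernel of the $\mathcal O_Y^2$-linear map
$$\mathcal O_Y\to\mathcal O_C\xrightarrow{\ d\ }\Omega_C\to\mathcal Q .$$
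Form this map over $T$, using the relative differential. Stratify $T$ so that its target and cokernel are flat. On each stratum, its kernel is a coherent sheaf of $\mathcal O_Y^2\otimes\mathcal O_T$-algebras whose formation commutes with base change. The relative spectra give a projective family containing every $X$ in the set. Q.E.D.

## §4. The glueing maps and proof of Theorem 1.3

**4.1 The general case.** Let $x_1,\dots,x_{n-1}$ be a separating transcendence basis of $F$. Since $n\ge3$, we can take $\partial_i=\partial/\partial x_i$ for $i=1,2$. These derivations commute, are independent, and have square zero. Apply Proposition 3.1 with $x=x_1$. By Theorem 2.3, the resulting $X$ is stable, of volume $L^n$, with $2K_X$ Cartier. This proves the first part of Theorem 1.3.

**4.2 Proof of (I).** Here $C\subset\mathbb P^3$ is a smooth quintic, and $L=\mathcal O(1)$. Fix $e\ge1$, and let $f\in H^0(C,\mathcal O(2e))$ be general. The use of critical points of such a section follows [Kollár 1].

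*The glueing.* Near $P\in C$, trivialise $\mathcal O(1)$ and choose local parameters $x,y$. The local ring is free over its subring of squares, with basis $1,x,y,xy$. So we can write
$$f=\alpha^2+\beta^2x+\gamma^2y+\varepsilon^2xy,\qquad df=(\beta^2+\varepsilon^2y)\,dx+(\gamma^2+\varepsilon^2x)\,dy .$$
The line bundle $\mathcal O(2e)$ generates 2-jets. Therefore $\beta(P)=\gamma(P)=\varepsilon(P)=0$ imposes three independent linear conditions on $f$. Since $\dim C=2$, a general $f$ does not satisfy them at any point. Thus $\varepsilon$ is a unit at every zero of $df$, and these zeros are isolated.

The field $F_0=F^2(f)$ does not depend on the trivialisation, and has index 2 in $F$. Let $X$ be the corresponding glueing. It is stable of volume 1, by Theorem 2.3.

*$X$ is Cohen–Macaulay.* Locally, consider the derivation
$$\xi=(\gamma^2+\varepsilon^2x)\,\partial_x+(\beta^2+\varepsilon^2y)\,\partial_y .$$
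It kills $f$, so its kernel on $\mathcal O_C$ is $\mathcal O_D$. Where $df\ne0$, a rescaling of $\xi$ takes the value 1 on $x$ or on $y$, and $M$ is free as in 3.5. At a zero of $df$, the operator $\varepsilon^{-2}\xi$ is idempotent, so $M$ is a direct summand of $\mathcal O_C$ as an $\mathcal O_D$-module. In both cases $M$ has depth 2. The first sequence in (4) shows that $\mathcal O_X$ has depth 3.

*Pluricanonical sections.* Identify $\mathcal O_C^2$ with $\mathcal O_C$ by taking square roots. The ring $\mathcal O_C^2[f]$ becomes the hypersurface $z^2=f$ over $C$. It is singular only over the zeros of $df$, hence is normal, and therefore equals $\mathcal O_D$. By Theorem 2.3 (ii), we obtain
$$\mathcal O_D\otimes\mathcal N^j\cong\mathcal O_C(j)\oplus\mathcal O_C(j-e), \tag{7}$$
where the first summand consists of squares, and the second of squares multiplied by $f$.

Let $m<e$, and let $s,s'$ be sections of $\omega_X^{[m]}$ with $s'|_C\ne0$. Then $ss'$ is a section of $\mathcal N^m$. Since $H^0(C,\mathcal O(m-e))=0$, its restriction to $C$ is a square by (7). Hence
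$$(s/s')|_C=(ss'/s'^2)|_C\in F^2\subsetneq F_0 .$$
So $(*_d)$ holds whenever $e>d$.

*The Hilbert polynomial.* Put $q(j)=\chi(C,\mathcal O(j))=5+\frac52j(j-1)$. The second sequence in (4), together with (7), gives
$$\chi(X,\mathcal N^j)=\chi\bigl(\mathbb P^3,\mathcal O(2j-5)\bigr)+q(j)+q(j-e).$$
At $j=0$, this is $-4+5+5+\frac52e(e+1)$, as required. Q.E.D.

**4.3 Proof of (II).** Here $C=\Gamma^{n-1}$. Use the functions $x_i$ of §1 in 4.1, so that
$$\delta=\frac{\partial}{\partial x_1}+x_1^{2N}\frac{\partial}{\partial x_2}.$$
Let $P\in C$, and choose local parameters $\tau_i$ at $P$ pulled back from the factors. Writing $\tau_i=\alpha_i^2+\beta_i^2x_i$ in the function field of the $i$th factor, we have $d\tau_i/dx_i=\beta_i^2$. Therefore
$$\delta=c_1\frac{\partial}{\partial\tau_1}+c_2\frac{\partial}{\partial\tau_2},\qquad\text{with }c_1,c_2\in F^2 .$$
The form $\theta=d\tau_1\wedge\dots\wedge d\tau_{n-1}$ generates $\omega_C$ at $P$. The coefficients of $\iota_\delta\theta$ are squares, so $\mathcal L_\delta\theta=0$. By Theorem 2.3 (iii), $\omega_X$ is invertible at $P$. Q.E.D.

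**4.4 Proof of (III).** Here $C=V$. In the local equations (1), the operators $\partial_i=\partial/\partial z_i$ are $\mathcal O_W$-linear derivations of $\mathcal O_V$. Changing the equations only translates the $z_i$ by functions on $W$, so $\partial_1,\partial_2$ are global vector fields on $V$. They commute, have square zero, and are independent.

Let $X$ be the glueing by $\delta_N=\partial_1+x_1^{2N}\partial_2$. It is stable by Proposition 1.1 and Theorem 2.3. It satisfies $(*_d)$ for large $N$, by Proposition 3.1.

*$X$ is a local complete intersection.* Let $\mathcal A$ be the pullback to $W$ of $\mathcal O_\Gamma(2N\infty)$ from the first factor. Its sections $a=1$ and $b=x_1^N$ have no common zero. Thus
$$\delta=a^2\partial_1+b^2\partial_2\colon\ \mathcal O_V\to\mathcal O_V\otimes\mathcal A^2$$
is a nowhere vanishing twisted vector field, with kernel $\mathcal O_D$.

Trivialise $\mathcal A$ locally. Put $\zeta=b^2z_1+a^2z_2$, and put $w=z_1/a^2$ or $w=z_2/b^2$ according as $a$ or $b$ is a unit. Then $\delta\zeta=0$ and $\delta w=1$, and $1,\zeta,w,w\zeta$ is a basis of $\mathcal O_V$ over $\mathcal O_W$. Hence
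$$\mathcal O_D=\mathcal O_W\oplus\mathcal O_W\zeta,\qquad \mathcal O_V=\mathcal O_D\oplus\mathcal O_Dw,\qquad \zeta^2,\,w^2\in\mathcal O_W. \tag{8}$$

Let $v$ be a local parameter on $E$ at $0$, and put $u=wv$. By (8), near $D$ the ring $\mathcal O_X$ is free over $\mathcal O_{W\times E}$ with basis $1,\zeta,u,u\zeta$. It is obtained by adjoining square roots of the two functions $\zeta^2$ and $w^2v^2$ on the smooth variety $W\times E$. So $X$ is a local complete intersection near $D$. Away from $D$, it is isomorphic to an open subset of $V\times E$, which is a local complete intersection by (1).

*The Euler characteristic.* By (8), $\delta$ induces an isomorphism $M\cong\mathcal O_D\otimes\mathcal A^2$. The local sections $\zeta$ patch to a nowhere vanishing section of $(\mathcal O_D/\mathcal O_W)\otimes\mathcal A^2$. Thus $M$ is an extension of $\mathcal O_W$ by $\mathcal A^2$. Since $\Gamma$ has genus 2 and $\mathcal A^2$ has degree $4N$ on the first factor,
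$$\chi(M)=(-1)^{n-2}(4N-1)+(-1)^{n-1}=(-1)^n(4N-2).$$
Finally, $\chi(\mathcal O_Y)=\chi(\mathcal O_V)\chi(\mathcal O_E)=0$. So (4) gives
$$\chi(\mathcal O_X)=(-1)^{n+1}(4N-2).$$
This completes the proof of Theorem 1.3. Q.E.D.

**4.5 The number of moduli.** The number of moduli is also unbounded. In 4.2, the field $F_0$ determines $\ker df$. For fixed $e$, this determines $df$ up to a constant, because $df$ has only isolated zeros. It therefore determines $f$ up to scaling and adding a square.

For $e\ge2$, the glueings of 4.2 are thus parametrised by an open subset of a projective space of dimension
$$q(2e)-q(e)-1=\tfrac52e(3e-1)-1 .$$
An isomorphism between two of them lifts to a linear automorphism of $\mathbb P^3$ preserving $C$ and matching the two subfields. The group of such automorphisms is finite [Matsumura–Monsky], so each isomorphism class occurs only finitely often. Hence Cohen–Macaulay stable 3-folds with $K_X^3=1$ and a fixed normalisation depend on arbitrarily many parameters.
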